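# A short proof of the hitting time theorem for random matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Addario-Berry and Eslava proved that if ones are added in random order to a zero matrix, symmetrically or not, then with high probability the matrix becomes invertible at the moment its last zero row or column disappears. We give a short, self-contained proof that treats both models at once. It consists of one union bound modulo 2 and the exposure of a single row and column. It also gives an explicit error bound.

## 1. Introduction

Let $U_{ij}$, for distinct $i,j\in[n]$, be uniform random variables on $[0,1]$. In the *asymmetric model* they are independent. In the *symmetric model* they are independent for $i<j$, and $U_{ji}=U_{ij}$. In either model, take all $U_{ii}=\infty$ (zero diagonal), or let the $U_{ii}$ be further independent uniform variables.

Call a row or a column a *line*, and put
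$$A(p)=\big(\mathbf 1\{U_{ij}\le p\}\big)_{i,j\in[n]},\qquad \tau=\min\{p: A(p)\text{ has no zero line}\}.$$
Clearly $A(p)$ is singular for $p<\tau$.

**Theorem.** *In each of these models,*
$$\mathbb P\big(A(\tau)\text{ is singular}\big)=O\!\left(\frac{(\log\log n)^{5/2}}{(\log n)^{1/4}}\right).$$

### Previous work

That this probability tends to zero is the main theorem of Addario-Berry and Eslava [1, Theorem 2.1]. They prove it for zero diagonal and state no rate. Theirs is the only proof I know of. It extends the method of Costello and Vu [4] and has three parts:

1. a reduction from the random time $\tau$ to deterministic times, through partly deterministic matrices called templates;
2. the exposure of linearly many nested minors, with the rank deficiency coupled to a biased random walk;
3. expansion and separation properties of all these minors.

More is now known for deterministic $p$. Basak and Rudelson [2] bound the least singular value throughout the critical window. For the symmetric model they show that singularity without a zero line has probability $O((np)^{-1/4})$. Huang [9] obtains sharp singularity probabilities for independent entries. The papers [5, 8] determine the rank far below the threshold. All of these have long proofs.

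Ferber, Kwan and Sauermann [7] give a very short proof of nonsingularity for independent entries and $(1+\varepsilon)\log n/n\le p\le 1/2$. It does not cover symmetric matrices, the critical window, or the hitting time.

### What is new

We prove the hitting time theorem without any of the three parts above, and without using any rank theorem for deterministic $p$. The explicit rate is a by-product. The proof rests on two observations.

* **One can work directly at time $\tau$.** Deleting the last row and column almost never changes the hitting time. At the hitting time of the smaller matrix, the deleted row and column are exactly Bernoulli vectors.
* **One parity estimate gives all the structure needed.** Lemma 1 says that $A(\tau)$, with two given rows deleted, is very unlikely to have a sparse kernel vector. This controls the kernel of $A(\tau)$, and also the kernel, the inverse and the hitting time of the smaller matrix.

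Several ideas are borrowed. Reduction modulo 2 and averaging over the support of a kernel vector are used as in [7], where the averaging is credited to Rudelson and Vershynin [11]. The split into a linear and a quadratic case comes from Costello, Tao and Vu [3]. DeMichele, Glasgow and Moreira [5] combined that split with averaging, and their treatment of cores uses a stability under vertex deletion analogous to the first observation. Lemma 2 is known [4, Lemmas 8.2 and 8.4], and we include its proof.

Beyond elementary probability, we use only the following two standard facts.

* The LYM inequality [10]: every antichain $\mathcal C$ of subsets of $[\ell]$ satisfies $\sum_{T\in\mathcal C}\binom{\ell}{|T|}^{-1}\le1$.
* For $0<p\le1/2$, every point probability of the $\mathrm{Binomial}(\ell,p)$ distribution is $O((\ell p)^{-1/2})$.

## 2. Notation and the critical window

Throughout, $n$ is large and linear algebra is over $\mathbb Q$. Put
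$$L=\log n,\qquad a=\tfrac12\log L,\qquad k=\lfloor n/a^2\rfloor,\qquad p_\pm=\frac{L\pm a}{n},\qquad W=(p_-,p_+].$$
Write $A=A(\tau)$. A vector is *dense* if it has more than $2k$ nonzero coordinates.

We first recall the classical location of $\tau$. A given line of $A(p_\pm)$ is zero with probability $(1+o(1))e^{\mp a}/n$. Hence $\mathbb P(\tau>p_+)=O(e^{-a})$.

The number of zero rows of $A(p_-)$ has mean $\mu\sim e^a$. Two rows share at most one variable, so its variance is at most $\mu+\mu^2p_-/(1-p_-)$. Chebyshev's inequality gives $\mathbb P(\tau\le p_-)=O(e^{-a})$. Thus
$$\mathbb P(\tau\notin W)=O(L^{-1/2}).\tag{1}$$

## 3. The parity estimate

Call an index $j<n$ *good* if every nonzero vector $v$ with $Av\in\operatorname{span}(e_j,e_n)$ or $A^{T}v\in\operatorname{span}(e_j,e_n)$ is dense. Otherwise call $j$ *bad*.

**Lemma 1.** *Uniformly in $j<n$, we have $\mathbb P(\tau\in W\text{ and }j\text{ is bad})\le n^{-1+o(1)}$.*

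*Proof.* Transposition preserves $\tau$ and the law of the process, so it suffices to treat $A$. Suppose that $\tau\in W$ and $Av\in\operatorname{span}(e_j,e_n)$, where $v\neq0$ is not dense. Scale $v$ to have integer coordinates with greatest common divisor 1, and let $S=\{i:v_i\text{ is odd}\}$. Then $1\le|S|\le2k$.

Every row of $A$ other than $j$ and $n$ has an even number of ones in the columns $S$. Since $A$ has no zero column, some row $r$ has a one in these columns.

Call a row a *witness* for $S$ if, in the columns $S$, it has an odd number of ones at time $p_-$ and gains no new one during $W$. The pair $(S,r)$ has the following two properties, which mention neither $v$ nor $\tau$.

(i) In the columns $S$, row $r$ of $A(p_+)$ has at least two ones, or at least one if $r\in\{j,n\}$.

(ii) No row outside $S\cup\{j,n,r\}$ is a witness for $S$.

We take a union bound over $(S,r)$. Fix $S$ of size $s$. The probabilities of (i), summed over $r$, total at most
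$$ns^2p_+^2+2sp_+=O(s^2L^2/n).$$

Now fix $r$ too. Restricted to the columns $S$, the rows in (ii) are independent of one another and of row $r$. This holds in the symmetric model as well, because their indices lie outside $S\cup\{r\}$. Each of them has an odd number of ones at time $p_-$ with probability
$$\frac{1-(1-2p_-)^s}{2}\ge\frac{sp_-}{1+2sp_-},$$
by the inequality $(1-t)^s\le 1/(1+st)$ for $0\le t\le1$. Given its state at time $p_-$, it gains a one during $W$ with probability at most $s(p_+-p_-)/(1-p_-)\le3as/n$. There are at least $n-s-3\ge n(1-as/n)$ such rows. Therefore (ii) has probability at most $e^{-sh(s)}$, where
$$h(s)=(L-a)\,\frac{1-4as/n}{1+2Ls/n}.$$

The union bound is thus
$$O\!\left(\frac{L^2}{n}\right)\sum_{s=1}^{2k}s^2\binom ns e^{-sh(s)}.$$
It remains to show that the sum is at most $n^{o(1)}$. Note that $h$ is decreasing and that $s^2\le e^s$.

For $s\le n/L^2$ we have $h(s)\ge(L-a)(1-3/L)\ge L-a-3$. Since $\binom ns\le e^{Ls}/s!$, these terms total at most
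$$\sum_{s\ge1}\frac{e^{(a+4)s}}{s!}\le\exp\big(e^4\sqrt L\big)=n^{o(1)}.$$

For $n/L^2<s\le2k$ we have $h(s)\ge h(2k)\sim a^2/4$, while $\binom ns\le(eL^2)^s=e^{(4a+1)s}$. Since $a\to\infty$, each such term is at most $e^{-s}$, and these terms total at most 1. ∎

## 4. Littlewood–Offord bounds

Part (a) below is proved by Erdős's antichain argument [6], and part (b) by the decoupling argument of [3, 4].

**Lemma 2.** *Let $0<p\le1/2$, and put $\rho=C(kp)^{-1/2}$ for a large absolute constant $C$. Let $x,y\in\{0,1\}^m$ each have independent $\mathrm{Bernoulli}(p)$ coordinates. Fix a number $t$.*

*(a) If a fixed vector $w$ has at least $k/2$ nonzero coordinates, then $\mathbb P(w^Ty=t)\le\rho$.*

*(b) Let $M$ be a fixed $m\times m$ matrix with at least $k$ dense columns. Suppose that $x$ and $y$ are independent, or that $x=y$ and $M$ is symmetric. Then $\mathbb P(x^TMy=t)\le\sqrt{3\rho}$.*

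*Proof.* (a) Some $\ell\ge k/4$ nonzero coordinates of $w$ have the same sign. Condition on $y$ outside these coordinates. The solutions of $w^Ty=t$, viewed as subsets of these $\ell$ coordinates, form an antichain $\mathcal C$. By the LYM inequality, their total probability is
$$\sum_{T\in\mathcal C}p^{|T|}(1-p)^{\ell-|T|}\le\max_i\binom\ell ip^i(1-p)^{\ell-i}\le\rho.$$

(b) Let $J$ index $k$ dense columns. Obtain $x'$ from $x$ by independently resampling the coordinates outside $J$. Put $y'=y$ in the independent case and $y'=x'$ in the symmetric case. Let $f=x^TMy$ and $f'=x'^TMy'$. Given the variables that were not resampled, $f$ and $f'$ are independent and identically distributed. By Cauchy–Schwarz,
$$\mathbb P(f=t)^2\le\mathbb P(f=f'=t)\le\mathbb P(f-f'=0).$$

With $\kappa=1$ in the independent case and $\kappa=2$ in the symmetric case,
$$f-f'=c_0+\sum_{j\in J}c_jy_j,\qquad c_j=\kappa\sum_{i\notin J}M_{ij}(x_i-x_i')\quad(j\in J).$$
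Here the family of all coefficients, including $c_0$, is independent of $(y_j)_{j\in J}$.

Each column $j\in J$ has more than $k$ nonzero entries in rows outside $J$. So $\mathbb P(c_j=0)\le\rho$, by (a) applied conditionally on $x'$. By Markov's inequality, with probability at least $1-2\rho$ at least $k/2$ of these $c_j$ are nonzero. Given any such coefficients, (a) shows that $f-f'=0$ with probability at most $\rho$. Hence $\mathbb P(f-f'=0)\le3\rho$. ∎

## 5. Proof of the theorem

Let $G$ be the event that

* $\tau\in W$,
* at least $k$ indices are good, and
* the last row and the last column of $A(p_-)$ are both nonzero.

If fewer than $k$ indices are good, then at least $n/2$ are bad. The third condition fails with probability $O(e^a/n)$. So Lemma 1 and Markov's inequality give
$$\mathbb P(\{\tau\in W\}\setminus G)\le n^{-1+o(1)}.\tag{2}$$

**Step 1: reduce to the last coordinate.** Let $E_i$ be the event that $\tau\in W$ and $Av=0$ for some $v$ with $v_i\ne0$. Applying one permutation to both rows and columns preserves $\tau$ and the law of the process. Hence all the $E_i$ have the same probability.

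On $G$ there is a good index, so every nonzero kernel vector of $A$ is dense. If $A$ is also singular, then more than $2k$ of the $E_i$ occur. Together with (2), this gives
$$\mathbb P(G\text{ and }A\text{ is singular})\le\frac n{2k}\,\mathbb P(E_n)\le a^2\Big(\mathbb P(G\cap E_n)+n^{-1+o(1)}\Big).\tag{3}$$

**Step 2: delete the last row and column.** Let $B(p)$ be the upper left $(n-1)\times(n-1)$ block of $A(p)$. Let $\sigma$ be the first time that $B(p)$ has no zero line. We claim that $\sigma=\tau$ on $G$.

If column $i$ of $B(\tau)$ were zero, then $Ae_i\in\operatorname{span}(e_n)$, and no index would be good. The same argument with $A^T$ applies to rows. So $\sigma\le\tau$. Conversely, the third condition in $G$ shows that $A(\max(\sigma,p_-))$ has no zero line. Since $\tau>p_-$, this forces $\tau\le\sigma$ and proves the claim.

Whether or not $G$ holds, write
$$A(\sigma)=\begin{pmatrix}B&y\\x^T&d\end{pmatrix},\qquad B=B(\sigma).$$
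Let $H$ be the event that

* $\sigma\in W$,
* every nonzero $w$ with $B^Tw=0$ is dense, and
* if $B$ is invertible, then $B^{-1}$ has at least $k$ dense columns.

Then $G\subseteq H$. Indeed, on $G$ we have $\sigma=\tau\in W$ and $A=A(\sigma)$. If $B^Tw=0$ and $w\neq0$, then $A^T\binom w0\in\operatorname{span}(e_n)$, so $w$ is dense. If $u=B^{-1}e_j$, then $A\binom u0\in\operatorname{span}(e_j,e_n)$, so $u$ is dense whenever $j$ is good.

On $G\cap E_n$, the matrix $A(\sigma)$ has a kernel vector of the form $\binom{u}{-1}$. Thus $G\cap E_n\subseteq H\cap F$, where
$$F=\{\text{there is }u\text{ with }Bu=y\text{ and }x^Tu=d\}.$$

**Step 3: expose the last row and column.** Condition on $(U_{ij})_{i,j<n}$ and on $U_{nn}$. This determines $\sigma$, $B$, $d$ and whether $H$ holds. The remaining variables are still uniform, so $x$ and $y$ each have independent $\mathrm{Bernoulli}(\sigma)$ coordinates. In the asymmetric model $x$ and $y$ are independent. In the symmetric model $x=y$ and $B$ is symmetric.

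Suppose that $H$ holds. Then Lemma 2 applies with $p=\sigma$ and
$$\rho\le C(kp_-)^{-1/2}=O(aL^{-1/2}).$$

* If $B$ is singular, fix $w\ne0$ with $B^Tw=0$. It is dense, and $F$ implies $w^Ty=0$. By Lemma 2(a), this has probability at most $\rho$.
* If $B$ is invertible, then $F$ implies $x^TB^{-1}y=d$. By Lemma 2(b), this has probability at most $\sqrt{3\rho}$.

Hence $\mathbb P(G\cap E_n)\le\mathbb P(H\cap F)=O(a^{1/2}L^{-1/4})$. Combining this with (1), (2) and (3) gives
$$\mathbb P(A\text{ is singular})=O\big(a^{5/2}L^{-1/4}\big),$$
which is the theorem. ∎
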